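\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}\newcommand{\cY}{\mathcal Y}\newcommand{\sD}{\mathsf D}

\begin{document}

\title{Delegating Pricing to Algorithms:\\ Exactly When Slow Learning Is an Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two firms delegate pricing to gradient algorithms and choose the learning rates. Askenazi-Golan, Plumb, Possnig and Zhang showed that, under strategic complementarity and a sufficient condition on payoffs, a symmetric equilibrium in finite rates exists for initial conditions close to one special value. We determine all symmetric equilibria, for every such stage game and every symmetric initial condition. A common rate is an equilibrium if and only if it satisfies a first-order condition and neither firm gains by freezing its algorithm. Both tests are in closed form. As a consequence, there are at most two symmetric equilibria, and we obtain the exact set of stage games that admit one. The earlier payoff threshold is sharp when complementarity is moderate and is not sharp when it is strong.
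\end{abstract}

\section{Introduction}

A firm that hands its prices to a learning algorithm still decides how quickly that algorithm adapts. Askenazi-Golan, Plumb, Possnig and Zhang \cite{APPZ} model this decision as a meta-game played over a Prisoner's Dilemma. Prices become competitive in finite time whatever the firms choose, but the learning rates govern the profits earned on the way. Under strategic substitutability, faster is always better and there is no equilibrium. Under strategic complementarity, a fast algorithm speeds up its rival, and slow learning can be an equilibrium.

Their main theorem \cite[Theorem 3.5]{APPZ} is stated in terms of two payoff ratios, the temptation spread $q$ and the acceleration loss $\theta$. If $\theta$ exceeds an explicit threshold $F(q)$ and differs from a constant $\bar t\approx2.13$, a strict symmetric equilibrium exists on some open set of initial conditions. The proof perturbs the undiscounted game, so this set is a one-sided neighbourhood, of unspecified size, of a single point. The theorem therefore does not tell us whether a given market has such an equilibrium, or whether the conditions on $\theta$ are needed.

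We answer both questions. Our main result is that only two deviations have to be examined: a marginal change of the rate, and \emph{freezing}, the limit in which a firm's rate tends to zero. A common rate that survives these two survives all others (Theorem~\ref{thm:main}). The marginal test is an explicit equation. The freezing test amounts to a lower bound on the rate: against a sufficiently slow rival, a firm prefers to stand still, because the cost of being left alone at a high price arrives too late to matter.

This yields the sharp form of the existence theorem (Theorem~\ref{thm:games}). Let $q_c\approx0.335$ solve $F(q_c)=\bar t$. For $q\ge q_c$, the inequality $\theta>F(q)$ is necessary and sufficient. For $q<q_c$, the true threshold is strictly below $F(q)$. The value $\bar t$ need not be excluded in either case.

\subsection{Related Literature}

The closest work is \cite{APPZ}, which contains the only earlier existence theorem for this meta-game that we know of. We take from it the model, the reduction to a ratio of rates and an effective discount rate, the function $F$, and the constants $q_c$ and $\bar t$. We also borrow its idea of integrating over the rival's state in place of time, which is used there in the undiscounted game.

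Meta-games in the parameters of learning algorithms are studied by simulation in \cite{CNN,CFRN,LSW}. The effect of unequal, exogenous learning rates is examined in \cite{WP,XYZ}. The value of committing to a soft response goes back to work on strategic investment and delegation \cite{FT,FJ}, and appears for pricing frequencies in \cite{BM}.

We use two classical tools. By Laguerre's rule of signs, the Laplace transform of a function has no more real zeros, counted with multiplicity, than the function has sign changes \cite[Part V]{PS}. Also, the integral $\int_0^sf$ of a log-concave function $f$ is log-concave \cite{BB}.

\section{The Model}

Two firms each choose a high or a low price. A firm earns $R$ if both prices are high, $P$ if both are low, $T$ if it alone prices low, and $S$ if it alone prices high, where $T>R>P>S$. Put $\kappa=P-S$ and $\delta=(T-R)-(P-S)$. There is no equilibrium when $\delta\ge0$ \cite[Theorem 3.3]{APPZ}, so we assume $\delta<0$ and write
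\[
q=\frac{T-R}{P-S}\in(0,1),\qquad \theta=\frac{T-P}{P-S}>0 .
\]

\subsection{Learning Dynamics}

Let $x_i(t)$ be the probability that Firm~$i$ prices high. Both firms start from $x_0\in(0,1]$. Given learning rates $\gamma_1,\gamma_2>0$, the projected gradient dynamics are
\[
\dot x_i=-\tfrac{\gamma_i}{2}(\kappa+\delta x_j)\quad\text{while }x_i>0,\qquad j\ne i,
\]
and $x_i$ stays at $0$ once it gets there.

\subsection{The Meta-Game}

Firm~$i$ chooses $\gamma_i\in(0,\infty)$ to maximise $V_i=r\int_0^\infty e^{-rt}u_i\,dt$, where $u_i$ is its expected stage profit and $r>0$. Suppose that Firm~2 uses the rate $\gamma$ and Firm~1 uses $\rho\gamma$. Define
\[
z=1-(1-q)x_0\in[q,1),\qquad L=-\ln z,\qquad \lambda=\frac{2r}{|\delta|\gamma}.
\]
In the time $s=|\delta|\gamma t/2$, the variables $\xi=1-(1-q)x_1$ and $\eta=1-(1-q)x_2$ start at $z$ and satisfy $\xi'=\rho\eta$ and $\eta'=\xi$, each being stopped at $1$. Substitution gives $V_1=P+\kappa^2\lambda W(\rho)/|\delta|$, where
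\[
W(\rho)=\int_0^\infty e^{-\lambda s}\bigl[\theta(1-\eta)-(1-\xi)\eta\bigr]\,ds .
\]
Thus $(\gamma,\gamma)$ is a Nash equilibrium exactly when $\rho=1$ maximises $W$ on $(0,\infty)$. Freezing corresponds to $\rho=0$. It is not an admissible choice, but $W$ is continuous there, so its payoff can be approached.

\subsection{Example}

The example in \cite{APPZ} has $(T,R,P,S)=(9,8,-1,-3)$, so $q=1/2$ and $\theta=5$. That paper gives numerical evidence of an equilibrium at $\gamma\approx0.479$ when $x_0=0.9$ and $r=1$. Theorem~\ref{thm:main} confirms it. Evaluating our two tests shows that a symmetric equilibrium exists for $x_0$ between about $0.82$ and $0.94$. At $x_0=1$ the first-order condition still has a solution, but each firm would rather freeze, so there is no symmetric equilibrium.

\section{Slowing Down and Standing Still}\label{sec:results}

\subsection{Two Tests}

Let $I_j=\int_0^Le^{(j-\lambda)s}ds$ and $I_*=(1-e^{-\lambda(1-z)/z})/\lambda$. Define the elementary functions
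\[
\Theta(\lambda,z)=\frac{2z\int_0^Lse^{(2-\lambda)s}\,ds}{\int_0^Le^{-\lambda s}(se^s-\sinh s)\,ds}-1,
\qquad
\Theta_0(\lambda,z)=z\,\frac{2I_2-I_*}{I_1-I_*}-1 .
\]
At $\lambda=0$ the first of these is the strictly increasing function of \cite{APPZ},
\[
\Theta(0,z)=F(z)=\frac{2(1-z)^2}{4z-z^2-3-2\ln z}.
\]

\begin{proposition}[Marginal test]\label{prop:foc}
$W'(1)=0$ if and only if $\theta=\Theta(\lambda,z)$. As a function of $\lambda\ge0$, $\Theta$ tends to infinity. It is strictly increasing if $z\ge q_c$, and strictly decreasing and then strictly increasing if $z<q_c$.
\end{proposition}

\begin{proposition}[Freezing test]\label{prop:freeze}
$W(0)\le W(1)$ if and only if $\theta\le\Theta_0(\lambda,z)$. For each $z\in(0,1)$, the equation $\Theta=\Theta_0$ has a unique positive root $\bar\lambda(z)$. This root is continuous in $z$, and $\Theta-\Theta_0$ has the sign of $\lambda-\bar\lambda(z)$.
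\end{proposition}

\subsection{Equilibrium}

Both tests are clearly necessary. Although $W$ need not be single-peaked, together they are also sufficient.

\begin{theorem}[All symmetric equilibria]\label{thm:main}
Let $\delta<0$, $x_0\in(0,1]$ and $r>0$. The profile $(\gamma,\gamma)$ is a Nash equilibrium of the meta-game if and only if $\lambda=2r/(|\delta|\gamma)$ satisfies
\begin{equation}\label{eq:tests}
\theta=\Theta(\lambda,z)\qquad\text{and}\qquad\lambda\le\bar\lambda(z).
\end{equation}
Every symmetric equilibrium is strict. There are at most two, and some markets have exactly two.
\end{theorem}

The proof treats $z\le1/2$ and $z\ge1/2$ separately. In the first range we compare the times at which two paths bring the rival to the same state. In the second we compare paths at equal times, and bound the gain from a deviation by the gain from freezing. In each range, monotonicity reduces what remains to finitely many numerical inequalities between elementary expressions. These are listed in Table~\ref{tab} and Lemma~\ref{lem:mesh}, and are checked by substitution.

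To pass from markets to stage games, let
\[
F_*(q)=\inf\bigl\{\Theta(\lambda,z):q\le z<1,\ 0<\lambda\le\bar\lambda(z)\bigr\}.
\]

\begin{theorem}[Sharp payoff threshold]\label{thm:games}
Let $\delta<0$ and $r>0$.
\begin{enumerate}
\item If $q\ge q_c$, then $F_*(q)=F(q)$, and some $x_0$ admits a symmetric equilibrium if and only if $\theta>F(q)$.
\item If $q<q_c$, then $F_*(q)<F(q)$, and some $x_0$ admits a symmetric equilibrium if and only if $\theta\ge F_*(q)$.
\end{enumerate}
Whenever $\theta>F_*(q)$, the set of such $x_0$ contains an open interval.
\end{theorem}

For instance, $F(0.1)\approx0.81$, whereas $F_*(0.1)<0.73$.

\section{Conclusion}

Whether slow learning is a symmetric equilibrium can be decided from two formulas. A market can fail because the firms always want to accelerate, or because the only stationary rate is so slow that each firm prefers to stop learning. The second failure does not appear near the undiscounted limit, and it explains why a higher initial price can destroy the equilibrium. We have not classified asymmetric or mixed equilibria, or treated unequal initial conditions.

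\appendix
\section{Appendix}

Throughout, $m=1+\theta$ and $X=1-z$. We identify $s\in[0,L]$ with $y=ze^s\in[z,1]$, and a subscript $L$ denotes the value at $s=L$. Put
\[
n=1-e^{-2s},\quad D=\tfrac12\int_0^sn=\tfrac s2-\tfrac n4,\quad \mu=\frac{n_L}{2D_L}\ge\frac1L,\quad \omega_0=\lambda(e^L-1-L).
\]
Both $n$ and $D$ are log-concave. We also use
\[
g(x)=\frac{x-1+e^{-x}}{x^2}=\int_0^1(1-t)e^{-xt}dt .
\]
It satisfies $g(x)\ge1/(2+x)$, $0\le-g'/g\le1/3$, and $\int_0^\infty e^{-\lambda t}(a-bt)_+dt=\frac{a^2}{b}g(\lambda a/b)$.

\subsection{Preliminary Results of Section~\ref{sec:results}}

For $y\ge z$, let $\tau(y)$ be the time at which $z+\int_0^s\xi$ reaches $y$, and let $Q=e^{-\lambda\tau}$. Since $\eta=\min(1,z+\int_0^s\xi)$, we have $\lambda\int_0^\infty e^{-\lambda s}\eta\,ds=z+\int_z^1Q\,dy$ and $\int_0^\infty e^{-\lambda s}\xi\eta\,ds=\int_z^\infty\min(y,1)Q\,dy$. Hence
\begin{equation}\label{eq:level}
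\lambda W=\theta-mz+\int_z^\infty Qw\,dy,\qquad
w(y)=\begin{cases}\lambda y-m,&y<1,\\ \lambda,&y>1.\end{cases}
\end{equation}
Here $d\tau/dy=1/\xi$, and $\xi^2=\min(1,z^2+\rho(y^2-z^2))$ for $y\le1$. With $\cD=-\partial_\rho\tau$ we get $W'=\int\cD Qw\,dy$. At $\rho=1$ we have $Q=(z/y)^\lambda$ and $\cD=D$ on $[z,1]$, while $\cD=D_L$ beyond. The last identity holds from both sides, because for $\rho<1$ the extra delay beyond level $1$ is $O((1-\rho)^2)$.

Let $A=se^{2s}$ and $v=e^sD=(se^s-\sinh s)/2$, and write $\hat f=\int_0^Le^{-\lambda s}f\,ds$. An integration by parts gives
\begin{equation}\label{eq:nu}
W'(1)=z^\lambda D_L\Bigl(1-\int_0^Ld\nu\Bigr)=z(z\hat A-m\hat v),\qquad
d\nu=\frac{D}{D_L}\,y^{1-\lambda}(m-\lambda y)\,ds .
\end{equation}

\subsubsection{Proof of Proposition~\ref{prop:foc}}

\begin{proof}
The first claim follows from \eqref{eq:nu}, since $1+\Theta=z\hat A/\hat v$. Next,
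\[
\hat A-(\lambda+3)\hat v=e^{-\lambda L}v_L+\int_0^Le^{-\lambda s}(A-v'-3v)\,ds .
\]
Comparison of Taylor coefficients gives $A-v'-3v=se^{2s}-2se^s+\sinh s\ge7\int_0^sv$ and $\int_0^Lv\le Lv_L/3$. Integrating by parts once more, we obtain
\begin{equation}\label{eq:mbound}
1+\Theta\ge z(\lambda+3),\qquad\text{and}\qquad 1+\Theta\ge z(\lambda+3+7/\lambda)\ \text{ if }\lambda\ge7L/3 .
\end{equation}
In particular $\Theta\to\infty$ as $\lambda\to\infty$.

The ratio $\psi=A/v=2e^s/(1-\int_0^1e^{-2st}dt)$ is strictly log-convex, so $zA-mv$ changes sign at most twice. By Laguerre's rule, $\Theta(\cdot,z)$ takes each value at most twice on $\mathbb R$, counting multiplicity. A critical point is therefore a strict global minimum. Finally, the transversality lemmas in \cite[Appendix A.3]{APPZ} show that $\partial_\lambda\partial_\rho W$, evaluated at $\rho=1$, $\lambda=0$ and $\theta=F(z)$, has the sign of $z-q_c$. By \eqref{eq:nu}, this is the sign of $\partial_\lambda\Theta(0,z)$.
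\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:freeze}}

\begin{proof}
At $\rho=0$ we have $\xi=z$ and $\eta=\min(1,z+zs)$. Direct integration gives
\[
\lambda\bigl(W(0)-W(1)\bigr)=mz(I_1-I_*)-z^2(2I_2-I_*),
\]
and $I_1>I_*$. This proves the first claim. The difference $\Theta-\Theta_0$ has the sign of
\[
\cE=\hat A(I_1-I_*)-\hat v(2I_2-I_*).
\]
Put $s_0=e^L-1$. Then $\cE$ is the Laplace transform of
\[
f(u)=K(u)-\int_{[u-s_0,u]\cap[0,L]}(A-v),\qquad K=A*e^s-2v*e^{2s},
\]
where the four convolved functions are truncated to $[0,L]$. We show that $f$ changes sign once, from positive to negative.

On $(0,L]$ the truncations play no role. Without them the transform is
\[
\frac{3}{\lambda(\lambda+1)(\lambda-1)^2(\lambda-2)^2},
\]
so there $f$ is a convolution of exponentials, and is positive. On $[2L,\infty)$ we have $K=0$ and $f\le0$. For $u=L+a$ with $0\le a\le L$, put $b=L-a$. Then
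\begin{align*}
K&=(b-\tfrac32)e^{2L+a}+(b+\tfrac32)e^{L+2a}+\tfrac16(e^{2a-L}-e^{2L-a}),\\
e^{-L-2a}K'&=(b-\tfrac52)e^b+2b+2+\tfrac{z^2}{6}(2+e^{3b}),\\
K''&=e^{3a}\bigl[(b-\tfrac72)e^{2b}+(4b+2)e^b\bigr]+e^a\bigl[\tfrac23e^{-b}-\tfrac16e^{2b}\bigr].
\end{align*}
The second line increases with $b$, since its derivative exceeds $2-e^{1/2}$. So $K'$ can change sign only from positive to negative, and $f'=K'$ for $u\le s_0$. If $u>s_0$, then $b<2L-s_0<1$. Both brackets in $K''$ decrease on $[0,1]$, because $(3-b)e^b\ge3+2b$ there. Hence
\[
f''\le K''+A'(a)\le e^{2a}\bigl(-\tfrac32e^a+\tfrac12e^{-a}+1+2a\bigr)=e^{2a}\bigl(1-\cosh a-2(\sinh a-a)\bigr)\le0 .
\]
As $f'$ is continuous at $s_0$, $f$ is unimodal on $[L,2L]$. It therefore changes sign once, at some $u_*$. The same argument shows that $K\ge0$.

It follows that $e^{\lambda u_*}\cE$ is strictly increasing in $\lambda$ and eventually positive. At $\lambda=0$ it equals $-\hat v(e^{2L}-e^L)<0$. Continuity of the root follows from continuity of $\cE$.
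\end{proof}

\subsection{Deviations Compared at Equal States}

For $0\le\rho<1$, the delay $d(s)=\tau(ze^s)-s$ satisfies $d'=(1-(1-\rho)n)^{-1/2}-1\le e^s-1$, and $d'/n$ is increasing. Define
\[
\Upsilon=\frac1d-\frac{D'}{Dd'},\qquad
\Upsilon_*=\frac{3+e^{-s}}{4(e^s-1)},\qquad
J_c=\int_0^Ly^c\,\frac{n}{n_L}\Bigl(\frac\lambda2-\Upsilon_*\Bigr)_+ds,\qquad
\chi=\frac{2J_0}{\mu}.
\]
If $t_0>z$ solves $t(3+t)=2\lambda(1-t)$, then $J_c$ is the elementary integral
\[
J_c=\frac{z^c}{n_L}\int_z^{t_0}t^{-c}\Bigl[\frac\lambda2\Bigl(\frac1t-t\Bigr)-\frac{(1+t)(3+t)}4\Bigr]dt .
\]

\begin{lemma}\label{lem:fence}
$\Upsilon\ge\Upsilon_*$ for all $s>0$ and $0\le\rho<1$.
\end{lemma}

\begin{proof}
Using $(\ln(d'/n))'=d'(3+d')(1-n)/n$, differentiation gives
\[
2D\Upsilon'+2n\Upsilon=3(1-n)+d'(1-n-2D\Upsilon^2).
\]
We claim that the right side minus the left side is nonnegative when $\Upsilon$ is replaced by $\Upsilon_*$. This difference is affine in $d'$, so it suffices to take $d'=0$ and $d'=e^s-1$. Put $x=1-e^{-s}$ and $\tilde D=2D/x^2=1+\sum_{j\ge1}x^j/(j+2)$. After division by $1-x$, the two differences are
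\begin{align*}
\tilde D\bigl(1-\tfrac{x^2}4\bigr)-1-\tfrac{x^2}2&=\tfrac x3-\tfrac{x^2}2+\tfrac{7x^3}{60}+\tfrac{5x^4}{48}+\cdots,\\
\tilde D\bigl(1-x+\tfrac{x^2}4-\tfrac{x^3}{16}\bigr)-1+x-\tfrac{x^2}2&=\tfrac{x-x^2}3-\tfrac{7x^3}{240}+\tfrac{x^4}{120}+\tfrac{71x^5}{6720}+\tfrac{19x^6}{1680}+\cdots,
\end{align*}
and all omitted coefficients are positive. They are at least $x(\frac13-\frac x2+\frac{x^3}5)$ and $\frac13x(1-x)-\frac7{240}x^3(1-x^3)$ respectively, which proves the claim.

Hence $Z=D^2(\Upsilon-\Upsilon_*)$ satisfies $Z'\ge-d'(\Upsilon+\Upsilon_*)Z$. Both $\Upsilon$ and $\Upsilon_*$ are $O(1/s)$ at $0$, so the coefficient is bounded there and $Z(0)=0$. Thus $Z\ge0$.
\end{proof}

For second derivatives, put $\cH=-\partial_\rho\cD$ and $h=\cH/\cD-\lambda\cD$, so that $\partial_\rho^2Q=-h\,\partial_\rho Q$. Let
\[
\sD(p)=\int_0^p\frac{t\,dt}{4(1-t)}=\sum_{i\ge2}\frac{p^i}{4i},\qquad \bar n(p)=1-\frac{p^2}{8\sD(p)} .
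\]
Then $\sD(n)=D$, and $\bar n(p)$ is the mean of $d\sD$ on $[0,p]$. As $\rho\uparrow1$, $n\Upsilon$ tends to $3n(n-\bar n(n))/(4D)$, which is $\frac32\frac d{ds}\bar n(n)$. Lemma~\ref{lem:fence} therefore gives
\begin{equation}\label{eq:atone}
\lambda\bigl(D_L-\sD(p)\bigr)-\tfrac32\bigl(\bar n(n_L)-\bar n(p)\bigr)\le n_LJ_0\qquad(0<p\le n_L).
\end{equation}
Until one of the firms reaches the boundary, we use the coordinate $p=1-z^2/\xi^2$. A change of variables gives
\begin{equation}\label{eq:p}
d\cD=\frac{j}{\rho^2}\,d\sD(p),\qquad j=\frac\xi y=\Bigl(1-p+\frac p\rho\Bigr)^{-1/2},\qquad \frac{\cH}{\cD}=\frac{3\bar p}{2\rho},
\end{equation}
where $\bar p$ is the mean of $j\,d\sD$ on $[0,p]$.

\begin{lemma}[Faster learning]\label{lem:fast}
Let $\rho\ge1$ and $W'(\rho)=0$. Let $y_1$ be the value of $\eta$ when $\xi$ reaches $1$, and put $k=\lambda y_1-m$. Suppose that either
\[
k\le0\ \text{ and }\ \chi<1,\qquad\text{or}\qquad k\le2z\ \text{ and }\ \chi\Bigl(1+\frac{4.39z^2}{1+2z}\Bigr)<1 .
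\]
Then $W''(\rho)<0$, the derivative being taken from the right if $\rho=1$.
\end{lemma}

\begin{proof}
The function $\cM(y)=\int_y^\infty\cD Qw$ vanishes at $z$, increases up to $\min(1,m/\lambda)$, and then decreases to $0$. Also $W''=-\int\cM\,dh$, and $h$ is constant beyond $y_1$. Since $y_1^2=z^2+n_L/\rho$, Leibniz's rule shows that $\cH$ jumps at $y_1$ by $n_L^2/(4\rho^3y_1)$. The function $j$ increases from $1$ to $1/y_1\le\sqrt\rho$. So by \eqref{eq:p}, $h$ jumps by at least $n_L^2/(4\rho D_L)$.

By \eqref{eq:p}, $d\cD/dp$ is increasing, for every $\rho>0$. Hence $p$, its running mean $\bar p$, and $h$ are concave functions of $\cD$. The total decrease of $h$ on $(z,y_1)$ is therefore $\sup h-h(y_1^-)$.

To bound it, fix $p$. Let $\bar j\le\sqrt\rho$ be the $d\sD$-average of $j$ on $[p,n_L]$, and let $\bar p_1$ be the value of $\bar p$ at $y_1$. For $t\ge p$ we have $t-\bar p\ge(t-\bar n(p))/\sqrt\rho$. Chebyshev's integral inequality then gives
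\[
\bar p_1-\bar p=\frac{\int_p^{n_L}(t-\bar p)j\,d\sD}{\int_0^{n_L}j\,d\sD}\ge\frac{\bar j}{\rho}\bigl(\bar n(n_L)-\bar n(p)\bigr).
\]
So $\rho(h-h(y_1^-))$ is at most $\bar j/\rho$ times the left side of \eqref{eq:atone}, and hence at most $n_LJ_0$. Consequently
\[
W''\le\frac{n_L^2}{4\rho D_L}\Bigl(\chi\max_{y\le y_1}\cM-\cM(y_1)\Bigr).
\]
If $k\le0$, the maximum is $\cM(y_1)$. If $k>0$, put $C=\cD(y_1)Q(y_1)/\lambda$. Then
\[
\cM(y_1)=C\bigl(k+1+\theta e^{-\lambda(1-y_1)}\bigr),\qquad
\max\cM-\cM(y_1)\le C\int_0^kte^{(k-t)/z}dt,
\]
where we used $\xi\ge z$. Thus $\max\cM/\cM(y_1)\le1+z^2(e^{k/z}-1-k/z)/(1+k)$. This bound increases with $k$, and $e^2-3<4.39$.
\end{proof}

For $\rho<1$, let $\zeta=(z^2+\rho n_L)^{1/2}$ be the value of $\xi$ when $\eta$ reaches $1$. The part of \eqref{eq:level} beyond $y=1$ equals $Q(1)U$, where $U=\lambda\int_0^\infty e^{-\lambda t}\min(1,\zeta+\rho t)\,dt$. We have
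\[
U\le\bar U:=\zeta+\frac\rho\lambda,\qquad 1-U\ge\Lambda:=\frac{\lambda(1-\zeta)^2}{2\rho+\lambda(1-\zeta)} .
\]
These two bounds agree at the unique $\rho_1\in(0,1)$ with $\lambda(1-\zeta)=2\rho$. Let $\bar W\ge W$ be obtained by replacing $U$ with $\bar U$. Note that $\bar W(0)=W(0)$.

\begin{lemma}\label{lem:convex}
If $\lambda\le m$, every critical point of $\bar W$ in $(0,1)$ is a strict local minimum.
\end{lemma}

\begin{proof}
Primes denote $\rho$-derivatives. Let $G=Q(1)\bar U$. As $h$ is concave in $\cD$ and vanishes at $z$, we have $h\ge\min(0,h(1))$. Since $w\le0$ on $[z,1]$, a critical point satisfies $G'=\int_z^1Q'|w|$ and
\[
\lambda\bar W''=G''+\int_z^1hQ'|w|\ge\min\bigl(G'',\,G''+h(1)G'\bigr).
\]
We now evaluate everything at $y=1$, where $\zeta'=\zeta p/(2\rho)$ and $\zeta''=-\zeta p^2/(4\rho^2)$. Concavity of $p$ in $\cD$ gives $\bar p\ge p/2$, so
\[
\frac{G''+hG'}{Q}=\zeta''+\Bigl(\lambda\cD+\frac\cH\cD\Bigr)\Bigl(\zeta'+\frac1\lambda\Bigr)>\frac{\zeta p(3\bar p-p)}{4\rho^2}>0 .
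\]
For the other term,
\[
\frac{G''}Q=\Bigl[\zeta''+\cD\bigl(2-\tfrac32\bar p\bigr)\Bigr]+\frac{\lambda\zeta\cD}{\rho}\Bigl[p-\tfrac32\bar p+\frac{\rho^2\cD}{\zeta}\Bigr]+\lambda^2\zeta\cD^2 .
\]
Here $j$ decreases from $1$ to $\zeta$. So \eqref{eq:p} gives $\rho^2\cD(1-\bar p)\ge\zeta p^2/8$, and the first bracket is nonnegative. It also gives $\bar p\le\bar n(p)$ and $\rho^2\cD\ge\zeta\sD$. Hence $\sD$ times the second bracket is at least
\[
p\sD-\tfrac32\sD+\tfrac3{16}p^2+\sD^2=\sum_{i\ge4}p^i\Bigl(\frac1{16}\sum_{l=2}^{i-2}\frac1{l(i-l)}-\frac{i-3}{8i(i-1)}\Bigr).
\]
Every coefficient is positive, because $l(i-l)\le i^2/4$.
\end{proof}

\begin{lemma}[Slower learning]\label{lem:slow}
Assume \eqref{eq:tests}, and that $m\ge\lambda+c$ for some $c\ge0$. Put
\[
\iota=\frac1\zeta-1,\qquad \omega=\frac{\lambda\iota}{\mu+\iota\Upsilon_*(L)},\qquad
\cT=J_c\cdot\frac{e^\omega-1}{\lambda\iota}\cdot\frac{e^{\iota J_0}-1}{\iota J_0}\cdot\frac{2\rho+\lambda(1-\zeta)}{\zeta^2},
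\]
with $\cT=0$ if $J_0=0$. If $\cT<1$ for all $\rho\in[\rho_1,1)$, then $W(\rho)<W(1)$ for all $\rho\in(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:nu}, $\nu$ is a probability measure. With $E=(1-e^{-\lambda d})/D$, formula \eqref{eq:level} becomes
\begin{equation}\label{eq:down}
\lambda z^{-\lambda}\bigl(W(\rho)-W(1)\bigr)=D_L\int(E-E_L)\,d\nu-e^{-\lambda d_L}(1-U).
\end{equation}
The density of $\nu$ is log-concave and equals $m-\lambda$ at $L$. So its distribution function is log-concave, and is at most $y^{m-\lambda}\le y^c$.

Let $f=(n/n_L)(\lambda/2-\Upsilon_*)_+$. We use $1/(e^x-1)\ge1/x-1/2$, Lemma~\ref{lem:fence}, and $d'\le\iota n/n_L$ to get $-E'/E\le d'(\lambda/2-\Upsilon)\le\iota f$. Integration by parts and Chebyshev's inequality give
\[
\int(E-E_L)\,d\nu\le E_L\int_0^Ly^c\,\iota f\,e^{\iota\int_s^Lf}ds\le E_L\frac{J_c}{J_0}\bigl(e^{\iota J_0}-1\bigr).
\]
Lemma~\ref{lem:fence} also gives $\lambda d_L\le\omega$. The right side of \eqref{eq:down} is thus at most $e^{-\lambda d_L}\Lambda(\cT-1)$, which is negative on $[\rho_1,1)$. The same bound gives $\bar W(\rho_1)<W(1)$. For $0<\rho<\rho_1$, Lemma~\ref{lem:convex} yields
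\[
W(\rho)\le\bar W(\rho)<\max\bigl(W(0),\bar W(\rho_1)\bigr)\le W(1).\qedhere
\]
\end{proof}

\subsection{The Range $z\le1/2$}

Take $z_i$ and $\lambda_i$ from Table~\ref{tab}, and let $z_{24}=10^{-4}$. Let $c=0$ in rows 1--4, $c=1/2$ in rows 5--10, and $c=1$ in rows 11--23. Substitution in the closed forms above gives the following facts for each row.
\begin{itemize}
\item[(T1)] At $(\lambda_i,z_i)$, we have $\Delta:=\Theta-\Theta_0>0$ and $\lambda X/z>4$. The number $1+\Theta-L/D_L$ is below $1.05$ in rows 1--2, below $0.4$ in rows 3--4, and negative in the other rows.
\item[(T2)] At $(\lambda_i,z_{i+1})$, we have $1+\Theta\ge\lambda+c$ and $\chi<1/2$. At the same point, with $\rho=\rho_1$, we have $\omega<2$ and $\cT<1$.
\end{itemize}

\begin{table}[ht]\centering\small
\begin{tabular}{rllll|rllll}
$i$&$z_i$&$\lambda_i$&$\Delta$&$\cT$&$i$&$z_i$&$\lambda_i$&$\Delta$&$\cT$\\\hline
1&0.5&4.9&0.016&0.83&13&0.147&0.705&0.006&0.94\\
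2&0.47&4.25&0.016&0.99&14&0.125&0.585&0.007&0.95\\
3&0.43&3.5&0.011&0.97&15&0.104&0.475&0.005&0.96\\
4&0.395&2.96&0.010&0.95&16&0.084&0.38&0.008&0.96\\
5&0.365&2.56&0.009&0.96&17&0.066&0.3&0.014&0.96\\
6&0.33&2.15&0.008&0.94&18&0.05&0.225&0.008&0.95\\
7&0.3&1.84&0.006&0.97&19&0.035&0.16&0.008&0.95\\
8&0.27&1.57&0.008&0.94&20&0.022&0.105&0.012&0.89\\
9&0.245&1.36&0.006&0.97&21&0.012&0.062&0.017&0.82\\
10&0.22&1.17&0.005&0.91&22&0.005&0.03&0.026&0.74\\
11&0.2&1.03&0.004&0.97&23&0.001&0.01&0.066&0.34\\
12&0.172&0.85&0.004&0.95&&&&&
\end{tabular}
\caption{\footnotesize Rounded values of $\Delta$ in (T1) and of $\cT$ in (T2).}\label{tab}
\end{table}

\begin{lemma}\label{lem:low}
If $z\le1/2$ and \eqref{eq:tests} holds, then $\chi<1$ and the hypotheses of Lemma~\ref{lem:slow} are satisfied.
\end{lemma}

\begin{proof}
\textit{Step 1: (T2) extends to $\lambda\le\lambda_i$, $z\ge z_{i+1}$ and $\rho\in[\rho_1,1)$.} By \eqref{eq:nu}, $1+\Theta\ge\lambda+c$ is equivalent to
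\[
\int_z^1y^{-\lambda}\bigl(c+\lambda(1-y)\bigr)\frac{D(L+\ln y)}{D(L)}\,dy\le1 .
\]
By log-concavity of $D$, the left side increases with $\lambda$ and $L$. The same substitution, with log-concavity of $n$, shows that $J_c/\lambda$ increases with both. Since $\mu$ decreases with $L$, $\chi$ increases with both.

Let a superscript $\circ$ denote values at the point in (T2). The condition $\rho\ge\rho_1$ reads $\lambda\iota\le2\rho/\zeta$. Both $\rho/\zeta$ and $\rho/\zeta^2$, as functions of $(\zeta,z)$, increase with $\zeta$ and decrease with $z$. If $\lambda\iota>(\lambda\iota)^\circ$, then $\zeta<\zeta^\circ$, so $\lambda\iota\le2\rho/\zeta<(\lambda\iota)^\circ$, a contradiction. Hence $\lambda\iota\le(\lambda\iota)^\circ$, and so $\iota J_0\le(\iota J_0)^\circ$.

Next, $\omega\le\lambda\iota/(\mu^\circ+b\lambda\iota)$, where $b=(\Upsilon_*(L)/\lambda)^\circ<1/4$. The function $(e^x-1)(1/x-b)$ increases on $(0,2]$. So the second factor of $\cT$ is at most its value in (T2).

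If $\zeta\le\zeta^\circ$, the last factor is at most $4\rho/\zeta^2\le(4\rho/\zeta^2)^\circ$, which is its value in (T2). If $\zeta>\zeta^\circ$, replace $(\lambda,z)$ by $(\lambda_i,z_{i+1})$ at fixed $\zeta$. This can only increase the factor, which becomes
\[
2+\iota(\lambda-4z^2/n_L)+\iota^2(\lambda-2z^2/n_L).
\]
This increases with $\iota$, as $\lambda X/z>4$. Thus $\cT\le\cT^\circ<1$ in both cases.

\smallskip
\textit{Step 2: $\bar\lambda(z)<\lambda_i$ for $z\in[z_{i+1},z_i]$.} Fix $\lambda=\lambda_i$, and let $m=1+\Theta$ vary with $L$. By (T1), $\cE>0$ at $z_i$. It suffices to show that $\partial_L\cE>0$ at any zero of $\cE$ in the interval.

Take $E$ as in \eqref{eq:down} with $\rho=0$, and let $\bar E$ be its mean under $e^{-\lambda s}v\,ds$. Then $I_1-I_*=\hat v\bar E$. Put $H=L/D_L=2+\mu$. At a zero of $\cE$, differentiation gives
\[
\frac{\partial_L\cE}{e^{(2-\lambda)L}\hat v}=(H-m)D_L(\bar E-E_L)+H(1-e^{-\omega_0})-2+ze^{-\omega_0}.
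\]

Suppose first that $m\le H$. The function $E$ is the running $dD$-mean of the log-concave function $2\lambda e^{2s-\lambda d}/(1+e^s)$, so it is unimodal. Hence $E-E_L$ can change sign only from negative to positive. By \eqref{eq:down}, its $\nu$-mean is positive. Dividing $\nu$ by the positive decreasing function $m-\lambda y$ shows that $\bar E>E_L$. Also $\omega_0>4(1-L/(e^L-1))$ by (T1). This gives $e^{\omega_0}-1>2L\ge2/\mu$ on each of $[\ln2,1.2]$, $[1.2,2.9]$ and $[2.9,9.3]$. Thus $H(1-e^{-\omega_0})>2$, and $\partial_L\cE>0$.

Suppose now that $m>H$. We have $m-H=z(\hat A/\hat v-\psi_L)$. The ratio $\hat A/\hat v$ decreases with $L$ while it exceeds $\psi_L$, and $\psi$ increases beyond $\ln2$. So $(m-H)_+$ does not increase with $L$, and (T1) forces $i\le4$. In these rows $\omega_0\in[1.5,2.2]$. In rows 1--2, $H\ge3.86$ and $m-H\le1.05$. In rows 3--4, $H\ge3.5$ and $m-H\le0.4$. Since $D_L\bar E\le\omega_0$, the display is at least
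\[
H(1-e^{-\omega_0})-2-(m-H)(\omega_0-1+e^{-\omega_0}).
\]
This is concave in $\omega_0$, and positive at $1.5$ and $2.2$ in both cases.

Steps 1 and 2 prove the lemma for $z\ge10^{-4}$.

\smallskip
\textit{Step 3: $z\le10^{-4}$.} The kernel $K$ is nonnegative and supported on $[0,2L]$. Evaluating $\hat AI_1-2\hat vI_2$ at $\lambda=0$ gives
\[
\int K\ge(e^L-1)\Bigl(\tfrac12e^{2L}-\tfrac{2L+1}4e^L-1\Bigr)\ge0.49e^{3L}.
\]
At $\lambda=2zL$ we have $e^{-2\lambda L}>0.96$ and $I_*\hat A\le e^{3L}/4$, so $\cE>0$. Thus \eqref{eq:tests} gives $\lambda<2zL$. Hence $\lambda<m$ and $\lambda L^2<0.16$. Now $J_0\le\lambda L/2$, so $\chi\le\lambda L^2$. For $\rho\ge\rho_1$ we have $\lambda\iota^2\le2\rho/\zeta^2\le2$. So $\omega\le\lambda\iota L<0.57$, $\iota J_0<0.29$, and
\[
\cT\le\frac{\lambda L}2\cdot1.35L\cdot1.16\cdot4<1\qquad(c=0).\qedhere
\]
\end{proof}

\subsection{The Range $z\ge1/2$}

In this subsection $L\le\ln2$ and $\theta=\Theta(\lambda,z)$. The variable $s$ is now time, so $y=ze^s$ is the symmetric path. Before the boundary is reached,
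\[
\xi=z+\sum_{j\ge1}\rho^jc_j,\qquad c_j=z\Bigl(\frac{s^{2j-1}}{(2j-1)!}+\frac{s^{2j}}{(2j)!}\Bigr).
\]
Put $\alpha=\sum c_j=y-z$, $\beta=\int_0^s\alpha$, and $u=\sum jc_j=y(s+n/2)/2$. Note that $\omega_0=\lambda\beta_L/z$. Each ratio $c_{j+1}/c_j$ increases with $s$. Therefore
\begin{equation}\label{eq:mlr}
\textstyle\sum_j a_jc_j/\alpha\ \text{ is nondecreasing in $s$ whenever $(a_j)$ is nondecreasing.}
\end{equation}

Let $\Phi(s)=e^{-\lambda s}y-\int_s^Le^{-\lambda t}(m-ze^t)\,dt$, $a=\xi-y$ and $b=\int_0^sa$. Expanding the flow payoff and exchanging the order of integration gives
\begin{align}
W(\rho)-W(1)={}&\int_0^L\Bigl[\Phi a+e^{-\lambda s}\bigl(ab+\theta(y+b-1)_+\bigr)\Bigr]ds\notag\\
&+\int_L^\infty e^{-\lambda s}\bigl[(m-\xi)(1-\eta)-(1-\xi)\bigr]ds .\label{eq:time}
\end{align}
The term with $(\cdot)_+$ vanishes for $\rho\le1$, and the second line vanishes for $\rho\ge1$. The first-order condition is $\int_0^L\Phi u=0$. Since $\Phi'=e^{-\lambda s}(m-\lambda y)$ and $\Phi_L=z^\lambda$, the function $\Phi$ changes sign once, from negative to positive. At $\rho=0$, \eqref{eq:time} reads
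\begin{equation}\label{eq:budget}
W(0)-W(1)=\cB+\cC+\cY-z^\lambda X/\lambda,
\end{equation}
where
\[
\cB=\int_0^Le^{-\lambda s}\alpha\beta,\qquad \cC=\int_0^L\Phi(u-\alpha),\qquad \cY=z^{\lambda-1}(m-z)\beta_L^2g(\omega_0).
\]
All three terms are nonnegative. For $\cC$ this holds because $\alpha/u$ decreases. Finally, $\Phi\le2ze^{-\lambda s}$ and $\alpha\beta\ge z^2s^3/2$ give
\begin{equation}\label{eq:c3}
\Phi_+c_3\le\frac{s^2}{26}\,e^{-\lambda s}\alpha\beta .
\end{equation}

\begin{lemma}\label{lem:mesh}
For $0<L\le\ln2$ and $\lambda=3.6L^{-3/2}$,
\begin{gather*}
\text{\rm(a)}\quad\frac{\lambda^2\beta_L^2}{X}\Bigl[\Bigl(1+\frac2\lambda+\frac7{\lambda^2}\Bigr)g(\omega_0)+\frac{2L}9\Bigr]>1,\\
\text{\rm(b)}\quad2.16\,\frac{D_L}{n_L^2}\Bigl(1+\frac{4.39z^2}{1+2z}\Bigr)<1,\qquad
\text{\rm(c)}\quad z\Bigl(5+\frac7\lambda\Bigr)\ge5\Bigl(1-\frac{\sqrt L}2\Bigr).
\end{gather*}
\end{lemma}

\begin{proof}
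The quantities $\lambda^2\beta_L^2/X$, $g(\omega_0)$, $z$ and $\lambda$ decrease with $L$, and $D_L/n_L^2$ increases. Cut $(0,\ln2]$ at the multiples of $1/20$, and on each piece evaluate every factor at its unfavourable endpoint. The left side of (a) then exceeds $1.02$, and that of (b) is below $0.97$. For $L\ge1/4$, (c) holds with a margin of $0.01$. For $L\le1/4$, (c) follows from $z\ge1-L$.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $z\ge1/2$ and \eqref{eq:tests} holds. Then $\lambda<3.6L^{-3/2}$ and $\chi\bigl(1+\frac{4.39z^2}{1+2z}\bigr)<1$. If moreover $\lambda X\le2.2$, the hypotheses of Lemma~\ref{lem:slow} hold with $c=0$.
\end{lemma}

\begin{proof}
Since $e^x\ge ex$ and $\beta/s^{5/2}$ decreases, we have $z^{-\lambda}\cB\ge\frac{e\lambda}2\int_0^L\beta^2\ge\frac29\lambda L\beta_L^2$. By \eqref{eq:mbound} and Lemma~\ref{lem:mesh}(a), the right side of \eqref{eq:budget} is positive when $\lambda=3.6L^{-3/2}$ and $\theta=\Theta(\lambda,z)$. So $\bar\lambda(z)<3.6L^{-3/2}$.

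With $t=e^{-s}\ge1/2$,
\[
\frac n{\Upsilon_*}=\frac{2+2t}{3+t}\,8\sinh^2\frac s2\le2s^2e^{s^2/12-(1-t)/4}\le2s^2 .
\]
Since $(\lambda/2-\Upsilon_*)_+\le\lambda^2/(16\Upsilon_*)$, we get
\[
J_0\le\frac{\lambda^2L^3}{24n_L},\qquad\chi\le\frac{\lambda^2L^3D_L}{6n_L^2}.
\]
Lemma~\ref{lem:mesh}(b) now gives the second claim.

Let $\lambda X\le2.2$. If $\lambda\le3$, then $m\ge\lambda$ by \eqref{eq:mbound}. Otherwise \eqref{eq:mbound} gives $m-\lambda\ge z(3+7X/2.2)-2.2>0$. For $\rho\ge\rho_1$ we have $\lambda\iota\le2$, and the last factor of $\cT$ is at most $4$. The bounds above give $\chi\le0.305$ and $\iota J_0\le0.163$, the worst case being $z=1/2$. Also $\mu\ge2.35$ and $\Upsilon_*(L)/\lambda\ge0.198$, so
\[
\frac{\lambda\iota}{e^\omega-1}\ge\mu+\iota\Upsilon_*(L)-\frac{\lambda\iota}2\ge\mu-0.604\ge0.74\mu .
\]
Hence $\cT\le2\cdot1.09\,\chi/0.74<1$.
\end{proof}

\begin{lemma}\label{lem:timeslow}
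If $z\ge1/2$, $\lambda X\ge2.2$ and \eqref{eq:tests} holds, then $W(\rho)<W(1)$ for $\rho\in(0,1)$.
\end{lemma}

\begin{proof}
Write $\xi_L=1-pX$. By \eqref{eq:mlr}, $(1-\rho)\alpha\le-a\le p\alpha$ on $[0,L]$. Moreover $(1-p)X\ge\rho c_1(L)$ and $X\le1.072\,c_1(L)$. We can write
\[
a=-(1-\rho)u+(1-\rho)^2(u-\alpha+R_1),\qquad 0\le R_1\le\rho\sum_{j\ge3}\tbinom{j-1}2c_j\le1.04\rho c_3 .
\]
By \eqref{eq:c3}, the first line of \eqref{eq:time} is at most
\[
p^2\bigl((1+0.02\rho)\cB+\cC\bigr)\le p^2e^{0.022(1-p)}(\cB+\cC).
\]

At time $L+t$ we have $1-\eta\le(p\beta_L-\xi_Lt)_+$. Using $\xi_L-pz=1-p$ and $-g'/g\le1/3$, the positive term in the second line contributes at most
\[
p^2\cY\,\frac z{\xi_L}\,\frac{g(pz\omega_0/\xi_L)}{g(\omega_0)}\le p^2\cY\exp\Bigl(\frac{1-p}{\xi_L}\Bigl(\frac{\omega_0}3-X\Bigr)\Bigr).
\]
Likewise $1-\xi\ge(pX-\rho t)_+$. With $\varsigma=2/(\lambda c_1(L))\le0.975$, the negative term has size at least
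\[
\frac{z^\lambda p^2X^2}{2\rho+\lambda pX}\ge\frac{p^2z^\lambda X/\lambda}{p+(1-p)\varsigma}\ge p^2e^{(1-p)(1-\varsigma)}\,\frac{z^\lambda X}{\lambda}.
\]

By \eqref{eq:budget}, $\cB+\cC+\cY\le z^\lambda X/\lambda$. As $0.022<1-\varsigma$, it remains to check that $(\omega_0/3-X)/z<1-\varsigma$, that is, $z\varsigma+\omega_0/3<1$. The left side is convex in $\lambda$. At $\lambda=2.2/X$ it is at most $0.975z+0.91X<1$. At $\lambda=3.6L^{-3/2}$ it equals
\[
\frac{\sqrt L}{1.8(1+L/2)}+\frac{1.2(e^L-1-L)}{L^{3/2}},
\]
which increases with $L$ and is below $0.99$ at $\ln2$.
\end{proof}

\begin{lemma}\label{lem:timefast}
Suppose that $z\ge1/2$ and \eqref{eq:tests} holds. If $\rho>1$ and $k=\lambda y_1-m\ge2z$, then $W'(\rho)<0$.
\end{lemma}

\begin{proof}
Let $\sigma<L$ be the time at which $\xi$ reaches $1$. Put $\varphi=\alpha(\sigma)/X$, so that $a(\sigma)=(1-\varphi)X$.

\smallskip
\textit{Step 1: Location of $\sigma$.} As $a$ is convex on $[0,\sigma]$, we have $y_1-y(\sigma)=b(\sigma)\le\sigma a(\sigma)/2$. Hence $\lambda b(\sigma)\le\lambda L^2/8<2z$, and so $\lambda y(\sigma)>m$. It follows that $\Phi\ge z^\lambda$ on $[\sigma,L]$.

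Let $\ell=\sqrt L$. Since $\lambda>m$, \eqref{eq:mbound} gives $\lambda>3$. By \eqref{eq:mbound} and Lemma~\ref{lem:mesh}(c),
\[
5(1-\ell/2)\le\lambda(y_1-z)\le\lambda X\bigl(\varphi+(1-\varphi)\ell^2/2\bigr).
\]
If $\varphi\le\ell$, the right side is at most $\lambda X\ell(1+\ell)(1-\ell/2)$. This is impossible, because $\lambda X\ell(1+\ell)\le3.6(1+\ell)/(1+\ell^2/2)<5$. So $\varphi>\ell$, and the right side is at most $\lambda X\varphi(1+\ell)(1-\ell/2)$. Therefore
\begin{equation}\label{eq:five}
\lambda X\varphi(1+\varphi)\ge5 .
\end{equation}

We have $\xi'\ge\sqrt\rho\,\xi$ on $[0,\sigma]$, so $\rho\sigma^2\le L^2<0.481$. Also $(\rho-1)c_1(\sigma)\le a(\sigma)\le z(1-\sigma)$, so $(\rho-1)\sigma^2\le0.203$. Let $\tilde u=\partial_\rho\xi$, which is $\sum j\rho^{j-1}c_j$ on $[0,\sigma]$ and $0$ afterwards. Then
\[
\frac{\tilde u(\sigma)}{u(\sigma)}\le1+(\rho-1)\sigma^2\sum_{j\ge2}\frac{j(j-1)(\rho\sigma^2)^{j-2}}{(2j-1)!}\le1.073 .
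\]

\smallskip
\textit{Step 2: The gains.} With $\tilde v=\int_0^s\tilde u$, differentiation of \eqref{eq:time} gives
\[
W'(\rho)=\int_0^\sigma\Phi\tilde u+\int_0^Le^{-\lambda s}(\tilde ub+a\tilde v)+\theta z^\lambda\tilde v_L\frac{e^{\lambda b_L}-1}\lambda .
\]
Put $A_1=\tilde u(\sigma)/\alpha(\sigma)\ge1$ and $A_2=a(\sigma)/\alpha(\sigma)\ge\rho-1$. By \eqref{eq:mlr}, and since $a$ decreases after $\sigma$, we have $\tilde u\le A_1\alpha$ and $a\le A_2\alpha$ on $[0,L]$. So the second term is at most $2A_1A_2\cB$.

On $[0,\sigma]$ we can write $\tilde u=u+2(\rho-1)(u-\alpha)+R_2$, with $0\le R_2\le6.2\rho(\rho-1)c_3$. By \eqref{eq:c3} and Step~1, the first term is at most
\[
-\int_\sigma^L\Phi u+(\rho-1)(2\cC+0.12\,\cB).
\]

For the third term, $\tilde v_L\le A_1\beta(\sigma)\le A_1\varphi\beta_L$ and $b_L\le A_2\beta_L$. Since $a=1-y$ after $\sigma$, we also have $b_L\le0.56\,L\,a(\sigma)$, so $\lambda b_L\le1.22(1-\varphi)$. Hence $(e^{\lambda b_L}-1)/(\lambda b_L)\le e^{2\lambda b_L/3}\le1/\varphi$. The third term is thus at most
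\[
A_1A_2\theta z^\lambda\beta_L^2\le2A_1A_2\cY\frac{z}{2g(\omega_0)}\le2A_1A_2\cY e^{\omega_0/3-L}.
\]
The last exponential is below $1.16$, because $\omega_0/3\le0.767\sqrt L$. Adding the three bounds and using \eqref{eq:budget},
\[
W'(\rho)\le-\int_\sigma^L\Phi u+2\cdot1.16\cdot1.073\,\frac{z^\lambda u(\sigma)a(\sigma)}{\lambda X\varphi^2}.
\]

\smallskip
\textit{Step 3: The loss.} The function $u/y$ is concave in $y$, and $u_L\ge u(\sigma)/\varphi$ by \eqref{eq:mlr}. So
\[
\int_\sigma^L\Phi u\,ds\ge z^\lambda\int_{y(\sigma)}^1\frac uy\,dy\ge z^\lambda u(\sigma)a(\sigma)\frac{1+\varphi}{2\varphi}.
\]
Since $4\cdot1.16\cdot1.073<5$, \eqref{eq:five} gives $W'(\rho)<0$.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Propositions~\ref{prop:foc} and~\ref{prop:freeze} and the continuity of $W$ at $0$.

Assume \eqref{eq:tests}. Lemmas~\ref{lem:slow}, \ref{lem:low}, \ref{lem:small} and~\ref{lem:timeslow} give $W(\rho)<W(1)$ for $0<\rho<1$. For $\rho>1$, first let $z\le1/2$. Then $k\le\lambda-m\le0$ and $\chi<1$ by Lemma~\ref{lem:low}, so Lemma~\ref{lem:fast} gives $W''<0$ at every critical point in $[1,\infty)$. If $z\ge1/2$, Lemmas~\ref{lem:fast} and~\ref{lem:small} give the same conclusion where $k\le2z$, and Lemma~\ref{lem:timefast} gives $W'<0$ at all other $\rho>1$. In either case $W'<0$ immediately to the right of $1$. A first zero of $W'$ beyond $1$ would have $W''\ge0$, which is impossible. So $W$ is strictly decreasing on $[1,\infty)$. By symmetry, $(\gamma,\gamma)$ is a strict equilibrium.

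Proposition~\ref{prop:foc} allows at most two solutions of \eqref{eq:tests}. To find two, fix $0<\varepsilon<\bar\lambda(q_c)$. For $z$ slightly below $q_c$, continuity gives $\varepsilon<\bar\lambda(z)$ and $\Theta(\varepsilon,z)>\Theta(0,z)$, while $\Theta(\cdot,z)$ initially decreases. Every $\theta$ slightly below $F(z)$ is then attained twice in $(0,\varepsilon)$. Take $q=z$ and $x_0=1$. This is an admissible game, since $\theta>q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:games}]
By Theorem~\ref{thm:main}, the values of $\theta$ that admit a symmetric equilibrium at a given $z$ form a nondegenerate interval. Its endpoints $\theta_-(z)<\theta_+(z)$ are continuous in $z$. Since $1+\Theta\ge z\min_{(0,L]}\psi$, we have $\theta_-(z)\to\infty$ as $z\to1$.

If $\theta>F_*(q)$, start from a $z\ge q$ with $\theta_-(z)<\theta$, and increase $z$ until $\theta_-$ first equals $\theta$. Just before that point, $\theta_-<\theta<\theta_+$ on an open interval. If $\theta<F_*(q)$, there is no symmetric equilibrium.

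If $q\ge q_c$, Proposition~\ref{prop:foc} gives $\Theta(\lambda,z)>F(z)\ge F(q)$ for $\lambda>0$ and $z\ge q$. So $F_*(q)=F(q)$, and the infimum is not attained. If $q<q_c$, then $\Theta(\lambda,q)<F(q)$ for small $\lambda>0$, so $F_*(q)<F(q)$. A minimising sequence then stays away from $\lambda=0$ and from $z=1$, and the infimum is attained.
\end{proof}

\end{document}
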